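\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[A normal form for the case $\lambda=m_N$]{A normal form for the AF-algebras $\A_J$ with $\lambda=m_N$:\\
a short proof of a theorem of Kim and Roush}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a primitive $N\times N$ companion matrix whose Perron--Frobenius
eigenvalue $\lambda$ equals $|\det J|$, and let $\A_J$ be the associated unital
AF-algebra. A theorem of Kim and Roush, published in a memoir of Bratteli,
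Jorgensen and Ostrovs'ky\u{\i}, classifies these algebras by $N$, the prime factors
of $\lambda$, and an integer $I(J)$. We prove it by writing down coordinates on
$K_0(\A_J)$ in which the group, its order and its unit depend on these three data
only. The same coordinates settle stable isomorphism, and decide when there is a
unital morphism from one of the algebras to another.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1. Background and motivation}

Bratteli, Jorgensen and Ostrovs'ky\u{\i} \cite{BJO04} study the fixed-point algebras
of the circle actions $s_j\mapsto e^{itL_j}s_j$ on the Cuntz algebra
$\mathcal{O}_d$, where the $L_j$ are positive integers. These are AF-algebras $\A_J$
with a constant incidence matrix $J$, and the problem is to recognize from $J$ when
two of them are isomorphic. The result which the memoir singles out is its
Theorem~17.18, due to K.~H.~Kim and F.~Roush. It solves the problem by numerical
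invariants for an infinite family of matrices, of all sizes. The purpose of this
note is to prove that theorem by a single explicit change of basis.

\subsection*{2. The invariants and earlier work}

Let $m_1,\dots,m_N$ be nonnegative integers with $m_N>0$ and
$\gcd\{i\mid m_i\neq0\}=1$. Let $J$ be the companion matrix with first column
$(m_1,\dots,m_N)$, let $\lambda$ be its Perron--Frobenius eigenvalue, and let
$Jv=\lambda v$ with $v_1=1$. The theorem says that among the matrices with
$\lambda=m_N$, a complete invariant for $\A_J$ is formed by $N$, the set
$\Prim(\lambda)$ of prime factors of $\lambda$, and
\[
I(J)=\sum_{i=1}^N v_i\lambda^{N-i}.
\]
By \cite[Corollary 17.21]{BJO04}, the same holds for stable isomorphism.

The hard direction in \cite{BJO04} is the construction of an isomorphism. All
possible isomorphisms between two dimension groups are first parametrized. This
leaves one to find a matrix in $\mathrm{GL}(N-1,\Z)$ which has a prescribed effect
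on a column vector, and a prescribed effect modulo $I(J)$ on a row vector
(Lemmas 17.9 and 17.11 there). For $N=3$ the congruences are solved by a separate
computation (Theorem 17.14). For $N\geq4$ the row vectors are adjusted modulo
$I(J)$, and a given row and column are then completed to a unimodular matrix
(Lemmas 17.19 and 17.20).

Bratteli, Jorgensen, Kim and Roush \cite{BJKR01,BJKR02} went on to show that stable
isomorphism is decidable for all primitive matrices, and to derive invariants for
subclasses. In particular, the introduction to the preprint version of
\cite{BJKR01} announces a numerical criterion for matrices with $|\det|=\lambda$.
That criterion concerns stable isomorphism, whereas here the units must be matched
as well; we have not compared its proof with ours. Maloney \cite{Mal15} describes
how a general simple stationary dimension group is assembled from the kernel and
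the range of its trace. None of these results is used below.

\subsection*{3. Outline of the proof}

Section \ref{Dim} recalls how $K_0(\A_J)$ is ordered by a functional $\tau$.
In Section \ref{Nor} we show that, for $\lambda=m_N$ and $N\geq2$, there are
coordinates in which
\begin{gather*}
K_0(\A_J)=\Z[\tfrac1\lambda]\oplus\Z\oplus\Z^{N-2},\qquad [1]=(0,1,0),\\
\tau(r,n,z)=I(J)\,r+n .
\end{gather*}
Two algebras with the same invariants thus have literally the same dimension group,
and there is no matrix to be found. The theorem is read off in Section \ref{Com}.
Section \ref{Fur} contains examples and an application to unital morphisms, and is
not needed for the proof.

Two ingredients come from \cite{BJO04}, and are proved again here. One is the
identity $K_0(\A_J)=\Z^N+\Z[\frac1\lambda]v$ (Lemma 17.1 there). The other is the
recognition of $\Z[\frac1\lambda]v$ by divisibility (Lemma 17.4). We also interpret
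$I(J)$ as the index of the trace of a rank-one subgroup in the range of the trace;
such indices occur in Handelman's work \cite{Han13}. What is new is the choice of a
complement to $\Z[\frac1\lambda]v$. In \cite[Lemma 17.8]{BJO04} the equation $v_1=1$
is used to eliminate the basis vector $e_1$, which is the unit. We use $v_N=1$ to
eliminate $e_N$ instead. The unit then remains a basis vector, and the congruence
$I(J)\equiv1\pmod\lambda$ moves $e_2,\dots,e_{N-1}$ into $\ker\tau$ by a triangular
substitution.

\section{\label{Dim}The ordered group $K_0(\A_J)$}

Besides the continuity of $K_0$, the proof uses two classical theorems.

\begin{itemize}
\item \emph{Elliott's theorem} \cite{Ell76,Eff81}. Two unital AF-algebras are stably
isomorphic if and only if their ordered $K_0$-groups are isomorphic. They are
isomorphic if and only if there is an order isomorphism which maps $[1]$ to $[1]$.

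\item \emph{The Perron--Frobenius theorem} \cite[Chapter 4]{LiMa95}. The spectral
radius $\lambda$ of a primitive matrix $J$ is a simple eigenvalue, with strictly
positive left and right eigenvectors $\alpha$ and $v$. For each vector $g$, the
sequence $\lambda^{-n}J^ng$ converges to $\ip{\alpha}{g}\,v/\ip{\alpha}{v}$.
\end{itemize}

Throughout, $J$ is an integer matrix of the form
\begin{equation}\label{eqJ}
J=\begin{pmatrix}
m_1&1&0&\cdots&0\\
m_2&0&1&\cdots&0\\
\vdots&\vdots&&\ddots&\vdots\\
m_{N-1}&0&0&\cdots&1\\
m_N&0&0&\cdots&0
\end{pmatrix},\qquad
\begin{gathered}
m_i\geq0,\quad m_N>0,\\
\gcd\{i\mid m_i\neq0\}=1.
\end{gathered}
\end{equation}
Thus $Je_{i+1}=e_i$ for $i<N$, where $e_1,\dots,e_N$ is the standard basis of $\Z^N$,
and $|\det J|=m_N$. The graph of $J$ is strongly connected and has a cycle of length
$i$ whenever $m_i\neq0$, so $J$ is primitive. The characteristic equation gives
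$\sum_im_i\lambda^{-i}=1$. Hence $\lambda=1$ occurs only for $J=(1)$, and we may take
\[
\alpha=(1,\lambda^{-1},\dots,\lambda^{1-N}).
\]
Put $\tau(g)=\ip{\alpha}{g}$. With the normalization $v_1=1$, the equation
$Jv=\lambda v$ reads
\begin{equation}\label{eqv}
v_{i+1}=\lambda v_i-m_i\quad(1\leq i<N),\qquad \lambda v_N=m_N .
\end{equation}

The algebra $\A_J$ is the inductive limit of the algebras
$\A_n=\bigoplus_iM_{(J^ne_1)_i}(\mathbb{C})$, $n\geq0$, under unital embeddings with
multiplicity matrix $J$. Summands of size $0$ are omitted; there are none when $n$
is large. Mapping $K_0(\A_n)$ into $\mathbb{Q}^N$ by $J^{-n}$, we obtain
\[
G:=K_0(\A_J)=\bigcup_{n\geq0}J^{-n}\Z^N,\qquad
G_+=\bigcup_{n\geq0}J^{-n}\Z_+^N,\qquad [1]=e_1 .
\]
Since $\alpha$ is strictly positive and $\tau(J^ng)=\lambda^n\tau(g)$, each nonzero
$g\in G_+$ has $\tau(g)>0$. Conversely, if $g\in G$ and $\tau(g)>0$, then $J^ng$ has
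positive integer entries for large $n$, by the Perron--Frobenius theorem. Therefore
\begin{equation}\label{eqcone}
G_+=\{0\}\cup\{g\in G\mid\tau(g)>0\}.
\end{equation}

\begin{remark}
For readers who take the fixed-point algebra as the definition of $\A_J$, we recall
the argument of \cite[Chapter 4]{BJO04} that the two definitions agree. Let the list
$L_1,\dots,L_d$ contain each $i$ exactly $m_i$ times, and give a word
$\mu=j_1\cdots j_l$ the weight $L_{j_1}+\dots+L_{j_l}$. Let $W_0$ consist of the
empty word, and form $W_{n+1}$ from $W_n$ by replacing each word $\mu$ of weight $n$
by the words $\mu1,\dots,\mu d$. By induction, $W_n$ contains all words of weight
$n$, its weights lie between $n$ and $n+N-1$, and
$\sum_{\mu\in W_n}s_\mu s_\mu^*=1$. The elements $s_\mu s_\nu^*$, with
$\mu,\nu\in W_n$ both of weight $n+i-1$, are matrix units for the $i$th summand of a
copy of $\A_n$. The identity $s_\mu s_\nu^*=\sum_js_{\mu j}s_{\nu j}^*$ shows that
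these copies are nested with multiplicity matrix $J$. Their union contains every
monomial $s_\mu s_\nu^*$ fixed by the action. Averaging over the circle shows that
it is dense in the fixed-point algebra.
\end{remark}

\section{\label{Nor}A normal form in the case $\lambda=m_N$}

From now on $\lambda=m_N$. By \eqref{eqv}, $v\in\Z^N$ and $v_N=1$. Hence
\[
I:=I(J)=\sum_{i=1}^Nv_i\lambda^{N-i}=1+k\lambda
\]
for an integer $k$. Put $R=\Z[\frac1\lambda]$ and $w=\lambda^{N-1}v$, so that
$Rw=Rv$ and $\tau(w)=I$. If $N\geq2$, define
\begin{equation}\label{eqf}
f_1=e_1,\qquad f_i=e_i+k\,e_{i-1}-\lambda^{N-i}v\quad(2\leq i\leq N-1).
\end{equation}

\begin{lemma}\label{LemNor}
Let $J$ have the form \eqref{eqJ}, with $\lambda=m_N$. Then
\begin{equation}\label{eqG}
G=Rw\oplus\Z f_1\oplus\dots\oplus\Z f_{N-1}.
\end{equation}
If $N\geq2$, then $[1]=f_1$ and
\begin{equation}\label{eqtau}
\tau(rw+n_1f_1+\dots+n_{N-1}f_{N-1})=Ir+n_1 .
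\end{equation}
If $N=1$, then $I=1$, $[1]=w$ and $\tau(rw)=r$.
\end{lemma}

\begin{proof}
Since $v_N=1$, the vectors $v,e_1,\dots,e_{N-1}$ form a basis of $\Z^N$. So do
$v,f_1,\dots,f_{N-1}$, because the substitution \eqref{eqf} is integral and
triangular with ones on the diagonal. The sum in \eqref{eqG} is therefore direct,
and equals
\[
H:=Rv+\Z^N=Rv+\Z e_1+\dots+\Z e_{N-1}.
\]
As $\lambda^{-n}v=J^{-n}v\in G$, we have $H\subseteq G$. As $J^{-1}v=\lambda^{-1}v$
and $J^{-1}e_i=e_{i+1}$ for $i<N$, we have $J^{-1}H\subseteq H$, and so
$G\subseteq H$. This proves \eqref{eqG}.

Formula \eqref{eqtau} follows from $\tau(w)=I$, $\tau(f_1)=1$ and
\[
\tau(f_i)=\lambda^{1-i}(1+k\lambda-I)=0\qquad(2\leq i\leq N-1).
\]
If $N=1$, then $w=v=e_1$, which gives the last assertion.
\end{proof}

\section{\label{Com}Completeness of the invariants $N$, $\Prim(\lambda)$, $I(J)$}

Objects attached to a second matrix $J'$ will be written $\lambda'$, $G'$, $w'$, and
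so on. The following statement comprises Theorem 17.18 and Corollary 17.21 of
\cite{BJO04}.

\begin{theorem}\label{ThmCom}
Suppose that $J$ and $J'$ have the form \eqref{eqJ}, with $\lambda=m_N$ and
$\lambda'=m'_{N'}$. These three statements are equivalent:
\begin{enumerate}
\item\label{c1} $\A_J$ and $\A_{J'}$ are isomorphic;
\item\label{c2} $\A_J$ and $\A_{J'}$ are stably isomorphic;
\item\label{c3} $N=N'$, $\Prim(\lambda)=\Prim(\lambda')$ and $I(J)=I(J')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{c3}) $\Rightarrow$ (\ref{c1}): Here $R=R'$. By Lemma \ref{LemNor},
\begin{equation}\label{eqiso}
rw+\sum_in_if_i\longmapsto rw'+\sum_in_if'_i
\end{equation}
is a group isomorphism $G\to G'$ which preserves $\tau$ and $[1]$. It is an order
isomorphism by \eqref{eqcone}, so Elliott's theorem applies.

(\ref{c1}) $\Rightarrow$ (\ref{c2}) is trivial.

(\ref{c2}) $\Rightarrow$ (\ref{c3}): We recover the three invariants from
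$(G,G_+)$. First, $N$ is the rank of $G$. Next, for a prime $p$, \eqref{eqG} gives
\begin{equation}\label{eqdiv}
\bigcap_{n\geq0}p^nG=
\begin{cases}Rw&\text{if }p\mid\lambda,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus $G$ determines $\Prim(\lambda)$. If this set is empty, then $J=(1)$ and $I=1$.
Otherwise \eqref{eqdiv} also determines the subgroup $Rw$. By \eqref{eqcone}, the
order determines $\ker\tau$, whose nonzero elements are those outside
$G_+\cup(-G_+)$. Finally, $I$ is prime to $\lambda$, so $\Z\cap IR=I\Z$, and
Lemma \ref{LemNor} gives
\[
G/(Rw+\ker\tau)\cong\tau(G)/\tau(Rw)=(IR+\Z)/IR\cong\Z/I\Z .
\]
Hence $(G,G_+)$ determines $I$.
\end{proof}

\section{\label{Fur}Two examples, and unital morphisms}

The isomorphism \eqref{eqiso} is explicit. We illustrate it on two pairs from
\cite[Chapter 17]{BJO04}, writing column vectors as rows.

\begin{example}
Let $J$ and $J'$ have first columns $(33,719,48)$ and $(52,107,54)$. Then
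$\lambda=48$, $\lambda'=54$, $v=(1,15,1)$, $v'=(1,2,1)$ and $I=I'=3025$, so $k=63$
and $k'=56$. The isomorphism is
\[
48^2v\mapsto54^2v',\qquad e_1\mapsto e_1,\qquad(15,-719,-48)\mapsto(2,-107,-54).
\]
\end{example}

\begin{example}
Let the first columns be $(1,2,11,3)$ and $(0,8,2,3)$. Then $\lambda=\lambda'=3$,
$v=(1,2,4,1)$, $v'=(1,3,1,1)$, $I=I'=58$ and $k=k'=19$. The isomorphism fixes $e_1$,
takes $v$ to $v'$, and acts on $f_2$ and $f_3$ by
\begin{align*}
(10,-17,-36,-9)&\mapsto(10,-26,-9,-9),\\
(-3,13,-11,-3)&\mapsto(-3,10,-2,-3).
\end{align*}
\end{example}

For $N=N'$ and $\lambda=\lambda'$, a necessary condition for the existence of a
unital morphism $\A_J\to\A_{J'}$ is given in \cite[Corollary 11.13]{BJO04}. It
amounts to $I(J')\mid I(J)$. The normal form removes both restrictions and supplies
the converse. For the converse we use the existence half of Elliott's theory: every
positive homomorphism between the $K_0$-groups of unital AF-algebras which maps
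$[1]$ to $[1]$ is induced by a unital $*$-homomorphism \cite[Section 1.3]{Ror02}.

\begin{corollary}
Let $J$ and $J'$ be as in Theorem \ref{ThmCom}, with $\lambda>1$. There is a unital
$*$-homomorphism $\A_J\to\A_{J'}$ if and only if
$\Prim(\lambda)\subseteq\Prim(\lambda')$ and $I(J')$ divides $I(J)$.
\end{corollary}

\begin{proof}
Let $\theta\colon G\to G'$ be induced by such a homomorphism. If $a,b\in\Z$, $b>0$
and $a/b>\tau(g)$, then $a[1]-bg\in G_+$, and so $a/b\geq\tau'(\theta g)$. Thus
$\tau'(\theta g)\leq\tau(g)$, and replacing $g$ by $-g$ gives
$\tau'\circ\theta=\tau$. In particular $\theta w\neq0$. For each prime
$p\mid\lambda$ we have $\theta w\in\bigcap_np^nG'$, so \eqref{eqdiv} shows that
$p\mid\lambda'$ and $\theta w\in R'w'$. Hence
$I=\tau'(\theta w)\in\Z\cap I'R'=I'\Z$.

Conversely, suppose that $R\subseteq R'$ and $I'\mid I$. If $N\geq2$, put
\[
\theta\Bigl(rw+\sum_in_if_i\Bigr)=\frac{I}{I'}\,rw'+n_1[1].
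\]
If $N=1$, then $I'=1$, which forces $N'=1$, and we let $\theta$ be the inclusion of
$R$ in $R'$. In both cases $\theta$ preserves $\tau$ and $[1]$. It is positive by
\eqref{eqcone}, and is therefore induced by a unital $*$-homomorphism.
\end{proof}

\end{document}
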